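# HALFWAY NEW CARDINAL CHARACTERISTICS: SHORTER PROOFS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give simpler proofs of the main results of Brendle, Halbeisen, Klausner, Lischka and Shelah on density versions of $\mathfrak s$, $\mathfrak r$ and $\mathfrak i$. The inequalities $\mathfrak b\le\mathfrak i_{1/2}$ and $\mathfrak b\le\mathfrak i_*$ remove template iterations from the proof of their diagrams. Coin tossing replaces the estimates needed to force a maximal $1/2$-independent family. A single self-contained construction then gives the consistency of $\operatorname{cof}(\mathcal N)<\mathfrak i_{1/2}$ and of $\mathfrak i_{1/2}=\aleph_\omega$.

## 1. Introduction

In [BHK+23], asymptotic density is used to define nine relatives of the splitting, reaping and independence numbers. The main results of that paper are

- two diagrams of inequalities and consistency results (its Theorems 2.4 and 3.8), whose difficult parts are $\mathrm{Con}(\mathfrak r_{1/2}<\mathfrak i_{1/2})$, $\mathrm{Con}(\mathfrak r_*<\mathfrak i_*)$ and $\mathrm{Con}(\mathfrak i_{1/2}<\mathfrak c)$, and
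- the theorem that, over a model of CH, $\mathfrak i_{1/2}$ can be forced to be any singular cardinal of countable cofinality (its Theorem 4.15).

We prove all three theorems, together with its Theorem 4.13 and the sharper statements established under its Lemmata 3.9 and 3.16. We assume no result of [BHK+23] and no result about templates. There are three simplifications.

First, the original proof of $\mathrm{Con}(\mathfrak r_{1/2}<\mathfrak i_{1/2})$ uses Shelah's templates [She04] and an isomorphism-of-names argument. We show in ZFC that $\mathfrak b\le\mathfrak i_{1/2},\mathfrak i_*$, by a diagonalisation modelled on the classical proof of $\mathfrak b\le\mathfrak a$. The ordinary Hechler model then suffices. That $\mathfrak r_{1/2}<\mathfrak b$ holds there is due to Farkas, Klausner and Lischka [FKL23] and, independently, Valderrama [Val24]. We include a short argument which also covers $\mathfrak r_*$. For further work on density-independent families, see [KL26].

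Second, we force a maximal family using finite approximations with a promised error bound, as [BHK+23] does following Hechler [Hec72]. We admit an approximation when a random continuation is likely to keep its promise. Amalgamation then reduces to a union bound.

Third, the theorem on countable cofinality was obtained by adapting the long proof in [Bre03]. We still use a template, and the plan of that section is due to Shelah and Brendle [She04, Bre02, Bre03]. However, our template has only one kind of coordinate and admits exact isomorphisms. We also force the independent family first, so that its maximality follows from the product lemma. A preliminary generic colouring removes the assumptions on cardinal exponentiation below $\lambda$ which the earlier proof makes in addition to CH.

For the classical characteristics, the inequalities between them and their values in the standard models, see [Bla10] and [BJ95]. A *slalom* is a function $\phi$ on $\omega$ with $\phi(n)\in[\omega]^{\le n}$. It *localises* $f\in\omega^\omega$ if $f(n)\in\phi(n)$ for almost all $n$. By Bartoszyński's theorem [BJ95, section 2.3], $\operatorname{add}(\mathcal N)$ is the least size of a set of functions not localised by one slalom, and $\operatorname{cof}(\mathcal N)$ is the least number of slaloms needed to localise all functions.

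For a suborder $\mathbb P'\subseteq\mathbb P$, a *reduction* of $p\in\mathbb P$ to $\mathbb P'$ is a condition in $\mathbb P'$ all of whose extensions in $\mathbb P'$ are compatible with $p$. We write $\mathbb P'\lessdot\mathbb P$ if the inclusion preserves incompatibility and every $p$ has a reduction.

Sections 2 and 3 establish the two diagrams. Section 4 treats the possible values of $\mathfrak i_{1/2}$, and section 5 records two questions.

## 2. The Variants of $\mathfrak s$

**Definition 2.1.** Let $d_n(X):=|X\cap n|/n$. We write $\underline d(X)$, $\bar d(X)$ and $d(X)$ for the lower limit, the upper limit and (if it exists) the limit of this sequence. Let $S,X\in[\omega]^\omega$ and $0<\varepsilon<1/2$, and consider the ratios $|S\cap X\cap n|/|X\cap n|$. Then $S$

- *bisects* $X$ if they converge to $1/2$,
- *$\varepsilon$-almost bisects* $X$ if almost all of them lie in $(1/2-\varepsilon,1/2+\varepsilon)$,
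- *weakly bisects* $X$ if a subsequence converges to $1/2$, and
- *cofinally bisects* $X$ if infinitely many of them equal $1/2$.

The least size of a family containing such an $S$ for every $X$ is denoted by $\mathfrak s_{1/2}$, $\mathfrak s_{1/2\pm\varepsilon}$, $\mathfrak s^w_{1/2}$ and $\mathfrak s^\infty_{1/2}$, respectively.

For $k\ge2$, say that $S$ *$k$-splits* $X$ if, for all $n\ge k$, both $S\cap X\cap n$ and $(X\setminus S)\cap n$ have at least $|X\cap n|/k$ elements. This is a closed relation on $2^\omega\times2^\omega$, and for infinite $X$ it implies splitting.

**Lemma 2.2.**

(a) *For fixed $S$, the sets which are $k$-split by $S$ for some $k$ form a meagre set.*

(b) *For fixed infinite $X$, almost every $S$ both bisects and cofinally bisects $X$. The sets cofinally bisecting $X$ form a comeagre set.*

*Proof.* (a) One of $S$ and $\omega\setminus S$ is infinite. Adding enough of its elements to a finite initial segment of $X$ violates $k$-splitting. So for each $k$ we have a closed nowhere dense set.

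(b) For random $S$, the difference $|S\cap X\cap n|-|(X\setminus S)\cap n|$ performs a simple random walk, with one step for each element of $X$. Apply the strong law of large numbers and recurrence. The sets cofinally bisecting $X$ form a $G_\delta$ set, which is dense because it has full measure. $\square$

**Theorem 2.3.** *All relations in Figure 1 are valid.*

$$\begin{gathered}
\mathfrak s,\ \operatorname{cov}(\mathcal M)\longrightarrow\mathfrak s_{1/2\pm\varepsilon}\dashrightarrow\mathfrak s_{1/2}\dashrightarrow\operatorname{non}(\mathcal N)\qquad\quad \mathfrak s^w_{1/2}\longrightarrow\mathfrak s_{1/2}\\
\mathfrak s\dashrightarrow\mathfrak s^w_{1/2}\dashrightarrow\mathfrak s^\infty_{1/2}\longrightarrow\mathfrak d,\ \operatorname{non}(\mathcal M),\ \operatorname{non}(\mathcal N)
\end{gathered}$$

FIGURE 1. Every arrow asserts $\le$ in ZFC, and a solid arrow also asserts that $<$ is consistent. Arrows between classical characteristics are omitted.

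*Proof.* **Lower bounds:** We use the implications

$$\text{bisects}\Rightarrow\varepsilon\text{-almost bisects}\Rightarrow k\text{-splits for some }k\Rightarrow\text{splits}.$$

Moreover, bisecting and cofinally bisecting each imply weakly bisecting, which implies splitting. Lemma 2.2(a) gives $\operatorname{cov}(\mathcal M)\le\mathfrak s_{1/2\pm\varepsilon}$.

**Upper bounds:** The bounds $\operatorname{non}(\mathcal N)$ and $\operatorname{non}(\mathcal M)$ follow from Lemma 2.2(b).

For $\mathfrak d$, fix $\mathfrak d$ many interval partitions such that, for every interval partition $\Pi$, almost every interval of one of them includes an interval of $\Pi$ [Bla10, Theorem 2.10]. Given $X$, choose $\Pi$ with $|X\cap I|>\min I$ for all $I\in\Pi$. Almost all intervals of the corresponding partition have the same property. Let $S$ be the union of its even-numbered intervals. The difference in the proof of Lemma 2.2(b) changes sign infinitely often, so it vanishes infinitely often.

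**Consistency results:** In the Cohen model, $\operatorname{non}(\mathcal M)<\operatorname{cov}(\mathcal M)$. Hence $\mathfrak s$, $\mathfrak s^w_{1/2}$ and $\mathfrak s^\infty_{1/2}$ are all smaller than each of $\mathfrak s_{1/2\pm\varepsilon}$, $\mathfrak s_{1/2}$, $\mathfrak d$ and $\operatorname{non}(\mathcal N)$. The two remaining solid arrows follow from $\mathfrak d<\operatorname{non}(\mathcal M)$ in the random model and $\operatorname{cov}(\mathcal M)<\mathfrak s$ in the Mathias model. $\square$

## 3. The Variants of $\mathfrak r$ and $\mathfrak i$

**Definition 3.1.** A set $S$ is *moderate* if $0<\underline d(S)\le\bar d(S)<1$. It *$*$-splits* an infinite set $X$ if it is moderate and $d_n(S\cap X)/(d_n(S)d_n(X))\to1$.

A family of moderate sets is *$*$-independent* if $d_n(\bigcap\mathcal E)/\prod_{A\in\mathcal E}d_n(A)\to1$ for each finite subfamily $\mathcal E$. It is *$1/2$-independent* if, in addition, all its members have density $1/2$.

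- $\mathfrak s_*$ is the least size of a family such that every infinite set is $*$-split by one of its members.
- $\mathfrak r_{1/2}$ (respectively $\mathfrak r_*$) is the least size of a family of infinite sets such that no single set bisects (respectively $*$-splits) all of them.
- $\mathfrak i_{1/2}$ (respectively $\mathfrak i_*$) is the least size of a maximal $1/2$-independent (respectively $*$-independent) family.

**Theorem 3.2.** *All relations in Figure 2 are valid.*

$$\begin{gathered}
\operatorname{cov}(\mathcal N)\dashrightarrow\mathfrak r_{1/2}\dashrightarrow\mathfrak r_*\longrightarrow\mathfrak r,\ \operatorname{non}(\mathcal M),\ \mathfrak i_*\\
\mathfrak r_{1/2}\longrightarrow\mathfrak i_{1/2}\longrightarrow\mathfrak c\qquad\quad\mathfrak i_*\dashrightarrow\mathfrak c\\
\mathfrak s,\ \operatorname{cov}(\mathcal M)\longrightarrow\mathfrak s_*\dashrightarrow\operatorname{non}(\mathcal N)
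\end{gathered}$$

FIGURE 2. Arrows are read as in Figure 1.

*Proof.* **Bounds for $\mathfrak s_*$, $\mathfrak r_{1/2}$ and $\mathfrak r_*$:** A set which bisects both $\omega$ and $X$ also $*$-splits $X$. With Lemma 2.2(b), this gives $\operatorname{cov}(\mathcal N)\le\mathfrak r_{1/2}\le\mathfrak r_*$ and $\mathfrak s_*\le\operatorname{non}(\mathcal N)$. By moderacy, $*$-splitting implies $k$-splitting for some $k$. With Lemma 2.2(a), this gives $\mathfrak s,\operatorname{cov}(\mathcal M)\le\mathfrak s_*$ and $\mathfrak r_*\le\mathfrak r,\operatorname{non}(\mathcal M)$.

**$\mathfrak r_{1/2}\le\mathfrak i_{1/2}\le\mathfrak c$ and $\mathfrak r_*\le\mathfrak i_*\le\mathfrak c$:** Maximal families exist by Zorn's lemma. A set which $*$-splits all finite intersections from a $*$-independent family, including $\omega$, properly extends that family. The same holds for bisecting and $1/2$-independence.

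**$\mathrm{Con}(\mathfrak s<\mathfrak s_*)$ and $\mathrm{Con}(\operatorname{cov}(\mathcal M)<\mathfrak s_*)$:** Use the Cohen and Mathias models again.

**The solid arrows leaving $\mathfrak r_{1/2}$ and $\mathfrak r_*$:** Classically $\mathfrak b\le\mathfrak r,\operatorname{non}(\mathcal M)$, and $\mathfrak b\le\mathfrak i_{1/2},\mathfrak i_*$ by Lemma 3.3. So all four inequalities are strict in the model of Lemma 3.4.

**$\mathrm{Con}(\mathfrak i_{1/2}<\mathfrak c)$:** This is part of Corollary 3.8. $\square$

**Lemma 3.3.** $\mathfrak b\le\mathfrak i_{1/2}$ *and* $\mathfrak b\le\mathfrak i_*$.

*Proof.* Both cardinals are at least $\operatorname{cov}(\mathcal N)$, hence uncountable. So let $\mathcal A$ be an uncountable $*$-independent family of size less than $\mathfrak b$, and let $\mathcal B$ consist of its finite intersections, including $\omega$. We find a set $X$ which $*$-splits every $B\in\mathcal B$, and which has density $1/2$ if $\mathcal A$ is $1/2$-independent.

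Choose $\delta>0$ and distinct $A_k\in\mathcal A$ with $\delta<\underline d(A_k)\le\bar d(A_k)<1-\delta$ for all $k<\omega$. Choose an infinite $T\subseteq\omega$ along which each sequence $d_n(A_k)$ converges, say to $p_k$. By thinning out the $A_k$, we may assume that the $p_k$ converge. In the $1/2$-independent case take $T=\omega$.

Given $B\in\mathcal B$, almost all $A_k$ differ from the sets used to form $B$. For these $k$ there is $f_B(k)$ such that

$$|d_n(A_k\cap B)-d_n(A_k)d_n(B)|<2^{-k}\qquad\text{for all }n\ge f_B(k).$$

Since $|\mathcal B|<\mathfrak b$, some increasing sequence of numbers $n_k\in T$ eventually dominates every $f_B$. We may also require that $n_k/n_{k+1}\to0$, that $\delta<d_n(A_k)<1-\delta$ for $n\ge n_k$, and that $|d_n(A_k)-p_k|<2^{-k}$ for $n\ge n_k$ in $T$. Put

$$X:=\bigcup_k\big(A_k\cap[n_k,n_{k+1})\big).$$

Fix $B\in\mathcal B$ and write $\approx$ for equality up to an error tending to $0$ as $k\to\infty$. Then

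$$d_{n_k}(X\cap B)\approx d_{n_k}(A_{k-1}\cap B)\approx p_{k-1}d_{n_k}(B)\approx p_kd_{n_k}(B)\approx d_{n_k}(A_k\cap B).$$

As $X$ and $A_k$ agree on $[n_k,n_{k+1})$, it follows that, uniformly for $n$ in this interval,

$$d_n(X\cap B)\approx d_n(A_k\cap B)\approx d_n(A_k)d_n(B).$$

Taking $B=\omega$ gives $d_n(X)\approx d_n(A_k)$. So $X$ is moderate, and it has density $1/2$ in the $1/2$-independent case. For arbitrary $B$ we obtain $d_n(X\cap B)-d_n(X)d_n(B)\to0$. Since $X$ and $B$ have positive lower density, $X$ $*$-splits $B$. $\square$

The next proof adapts the classical compactness argument that $\sigma$-centred forcing adds no random reals.

**Lemma 3.4.** *Over a model of* CH*, the finite support iteration of Hechler forcing of length $\omega_2$ forces $\mathfrak r_*=\aleph_1<\mathfrak b$.*

*Proof.* The iteration forces $\mathfrak b=\aleph_2$. Like every finite support iteration of $\sigma$-centred forcings, it has precalibre $\aleph_1$: every $\omega_1$-sequence of conditions has an uncountable centred subsequence.

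By CH, fix a Luzin set $\{R_\alpha\mid\alpha<\omega_1\}\subseteq[\omega]^\omega$. Suppose $p$ forces that $\dot S$ $*$-splits every $R_\alpha$. Choose $p_\alpha\le p$ and $k_\alpha$ such that $p_\alpha$ forces that $\dot S$ $k_\alpha$-splits $R_\alpha$. On some uncountable $Z\subseteq\omega_1$, the $p_\alpha$ are centred and $k_\alpha=k$ is constant.

Any finitely many of these $p_\alpha$ have a common extension deciding an arbitrarily long initial segment of $\dot S$. By compactness of $2^\omega$, a single ground model set $k$-splits all $R_\alpha$ with $\alpha\in Z$. By Lemma 2.2(a), the Luzin set has an uncountable meagre subset, a contradiction. $\square$

It remains to add a maximal family. From now on we identify subsets of $\omega$ with sequences of signs $\pm1$. Put $\operatorname{av}_n(f):=\frac1n\sum_{k<n}f(k)$, and call $f$ *balanced* if $\operatorname{av}_n(f)\to0$.

For a family $(a_i)$ and a finite set $E$ of indices, let $a_E:=\prod_{i\in E}a_i$ be the pointwise product. The indicator functions of Boolean combinations are the products $\prod(1\pm a_i)/2$. Hence $(a_i)$ is $1/2$-independent if and only if $a_E$ is balanced for every finite $E\ne\varnothing$.

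We need only one estimate (compare [BHK+23, Lemma 3.15]). If $h$ agrees with $f$ below $N$ and with $g$ from $N$ on, then $n\operatorname{av}_n(h)=N\operatorname{av}_N(f)-N\operatorname{av}_N(g)+n\operatorname{av}_n(g)$ for $n\ge N$. Thus

$$|\operatorname{av}_n(h)|\le|\operatorname{av}_N(f)|+|\operatorname{av}_N(g)|+|\operatorname{av}_n(g)|\qquad(n\ge N).\tag{$*_1$}$$

For $t\in\{\pm1\}^N$, let $\operatorname{risk}(t,\varepsilon)$ be the probability that a continuation $h$ of $t$ by fair coin tosses satisfies $|\operatorname{av}_n(h)|>\varepsilon$ for some $n\ge N$. A random $g$ is almost surely balanced, so $(*_1)$ gives

$$\lim_{N\to\infty}\operatorname{risk}(f{\restriction}N,\varepsilon)=0\qquad\text{for balanced }f\text{ and }\varepsilon>0.\tag{$*_2$}$$

**Definition 3.5.** Let $\Lambda$ be a set. A condition in $\mathbb Q_\Lambda$ is a tuple $u=(F,N,t,\varepsilon)$, where $F\subseteq\Lambda$ is finite, $N\ge1$, $t=(t_i)_{i\in F}$ is a family in $\{\pm1\}^N$, $\varepsilon>0$ is rational, and

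$$\sum_{\varnothing\ne E\subseteq F}\operatorname{risk}(t_E,\varepsilon)<\frac12.$$

Let $(a_i)$ be a family of sequences of a common length $\le\omega$, indexed by a superset of $F$. It *obeys* $u$ if $t_i\subseteq a_i$ for $i\in F$, and $|\operatorname{av}_n(a_E)|\le\varepsilon$ for all non-empty $E\subseteq F$ and all $n\ge N$ for which this is defined.

Put $v\le u$ if $N^v\ge N^u$, $\varepsilon^v\le\varepsilon^u$ and $t^v$ obeys $u$. For $M\subseteq\Lambda$, the condition $u{\restriction}M\in\mathbb Q_M$ is obtained by dropping the indices outside $M$.

By $(*_2)$, if a finite $1/2$-independent family obeys $u$, then cutting it off at any sufficiently large length yields an extension of $u$, with any prescribed rational error bound in $(0,\varepsilon^u]$.

**Lemma 3.6** (amalgamation)**.** *If $v\in\mathbb Q_M$ and $v\le u{\restriction}M$, then $u$ and $v$ have a common extension $w$. We may take $F^w$ to be any finite superset of $F^u\cup F^v$, with $\varepsilon^w$ arbitrarily small and $N^w$ arbitrarily large.*

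*Proof.* Define $(a_i)_{i\in F^w}$ by keeping the signs specified by $u$ or $v$ and tossing coins for all others. This family is almost surely $1/2$-independent.

For $\varnothing\ne E\subseteq F^v$, the product $a_E$ is a fair continuation of $t^v_E$. For $E\subseteq F^u$ with $E\not\subseteq M$, it is a fair continuation of $t^u_E$, because one factor is fair from $N^u$ on and independent of the others. The corresponding risks add up to less than $1$, so with positive probability all these products respect their bounds. The remaining sets $E\subseteq F^u\cap M$ are then covered by $v\le u{\restriction}M$.

So some $1/2$-independent outcome obeys both $u$ and $v$. Cut it off. $\square$

It follows that $\mathbb Q_M\lessdot\mathbb Q_\Lambda$. If $H$ is $\mathbb Q_\Lambda$-generic and $H_M:=H\cap\mathbb Q_M$, the quotient is $\mathbb Q_\Lambda/H_M=\{u\mid u{\restriction}M\in H_M\}$. The last sentence of the lemma shows that $H$ determines a $1/2$-independent family $(a_i)_{i\in\Lambda}$ which obeys every member of $H$.

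Moreover, $\mathbb Q_\Lambda$ is Knaster. By the $\Delta$-system lemma it suffices to consider $u,v$ with the same $N$, the same $\varepsilon$ and the same $t_i$ for common indices, and Lemma 3.6 applies to these with $M=F^v$.

**Lemma 3.7** (maximality)**.** *Let $M\subsetneq\Lambda$, and let $W\supseteq V[H_M]$ be a model of* ZFC *over which $H$ is $\mathbb Q_\Lambda/H_M$-generic. Then no $b\in W$ can be added to $(a_i)_{i\in\Lambda}$ while preserving $1/2$-independence.*

*Proof.* Suppose that $b\in W$ can be added to $(a_i)_{i\in M}$, and fix $j\in\Lambda\setminus M$. Work in $W$ and let $u$ be a condition in the quotient with $j\in F^u$.

For $i\in F^u\cap M$ put $a'_i:=a_i$. For the other $i\in F^u$, let $a'_i$ be a random continuation of $t^u_i$. As in Lemma 3.6, some outcome obeys $u$ and is $1/2$-independent together with $b$. Fix such an outcome.

Now overwrite $a'_j$ with $b$ from some point $N$ on. For $E\ni j$, the new product agrees with $a'_E$ below $N$ and with $b\cdot a'_{E\setminus\{j\}}$ from $N$ on. Both are balanced. So the new family is $1/2$-independent, and by $(*_1)$ it still obeys $u$ if $N$ is large.

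Cut it off at a much larger length $N'$, keeping $\varepsilon^u$. This gives $u'\le u$ forcing $\operatorname{av}_{N'}(b\cdot a_j)>1/2$. The condition $u'$ lies in the quotient, since every member of $H_M$ below $u{\restriction}M$ of length at least $N'$ extends $u'{\restriction}M$. As $N'$ can be arbitrarily large, genericity implies that $b\cdot a_j$ is not balanced. $\square$

**Corollary 3.8.** *If $\kappa$ is uncountable and $\mathbb R$ is any ccc forcing, then $\mathbb Q_\kappa\times\mathbb R$ forces that $(a_i)_{i<\kappa}$ is a maximal $1/2$-independent family. In particular, $\mathfrak i_{1/2}<\operatorname{cov}(\mathcal M)$ is consistent.*

*Proof.* Let $H\times K$ be generic. The product is ccc, so each real lies in $W=V[H_M][K]$ for some countable $M\in V$. By the product lemma, Lemma 3.7 applies to $W$. For the last statement, take $\kappa=\aleph_1$ and let $\mathbb R$ add $\aleph_2$ Cohen reals. $\square$

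This completes the proof of Theorem 3.2. The spectrum result [BHK+23, Theorem 4.14] is deduced there from the analogue of Corollary 3.8 by an argument of Blass, which we do not repeat.

## 4. Possible Values of $\mathfrak i_{1/2}$

**Theorem 4.1.** *Assume* CH*. Let $\mu\ge\aleph_2$ be regular, and let $\lambda>\mu$ be a cardinal which is regular or has countable cofinality. Then some cardinal-preserving extension satisfies*

$$\operatorname{add}(\mathcal N)=\mathfrak r_{1/2}=\mathfrak r_*=\operatorname{cof}(\mathcal N)=\mu,\qquad\mathfrak i_{1/2}=\lambda\le\mathfrak i_*,\qquad\mathfrak c=\lambda^{\aleph_0}.$$

The singular case contains [BHK+23, Theorem 4.15]. The regular case contains the full statement proved under [BHK+23, Lemma 3.9].

Fix a countable set $\Theta$ of regular cardinals above $\mu$ with supremum $\lambda$. Add a colouring $c\colon\lambda\to\Theta$ by countable partial functions. This forcing is $\sigma$-closed and, by CH, $\aleph_2$-cc. So it preserves cofinalities, CH and $\lambda^{\aleph_0}$. For regular $\lambda$ we take $\Theta=\{\lambda\}$, and the forcing is trivial.

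**Lemma 4.2.** *In $V[c]$, let $\theta\in\Theta$ and let $e_\alpha\in\lambda^\omega$ for $\alpha<\omega_2$. There is a subsequence, renumbered as $(e_\alpha)_{\alpha\le\omega_1}$, such that for each $i$ the values $e_\alpha(i)$ are either constant, or strictly increasing with $c(\sup_{\alpha<\omega_1}e_\alpha(i))=\theta$.*

*Proof.* We start with a standard pressing-down argument. For $\alpha$ of cofinality $\omega_1$, let $h_\alpha(i)$ be the least member of $\{e_\beta(i)\mid\beta<\alpha\}\cup\{\lambda\}$ which is $\ge e_\alpha(i)$. By Fodor's lemma and CH, both $h=h_\alpha$ and $J=\{i\mid e_\alpha(i)<h_\alpha(i)\}$ are constant on a stationary set.

On this set the coordinates outside $J$ are constant. Those in $J$ increase strictly, since $\beta<\alpha$ and $e_\alpha(i)\le e_\beta(i)$ would give $h(i)\le e_\beta(i)<h(i)$. Renumber this set as $\omega_2$.

The sequence of ordinals $\eta_i:=\sup_{\alpha<\omega_2} e_\alpha(i)$, for $i\in J$, lies in $V$. Choose there continuous increasing cofinal maps $g_i\colon\omega_2\to\eta_i$. For club many $\alpha$ we have $\sup_{\beta<\alpha}e_\beta(i)=g_i(\alpha)$ for all $i\in J$. By the $\aleph_2$-cc, we may take this club from $V$.

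For all large $\alpha$, the ordinals $g_i(\alpha)$ avoid the domain of any given condition. So by genericity, some $\alpha$ of cofinality $\omega_1$ in the club satisfies $c(g_i(\alpha))=\theta$ for all $i\in J$. Take an increasing $\omega_1$-sequence cofinal in $\alpha$, followed by $\alpha$. $\square$

From now on we call this extension $V$.

**Definition 4.3.** An entry $x(n)$ of a sequence of ordinals is *marked* if $n$ is even and $x(n)<\mu$. A finite sequence is *marked* if its last entry is. Let $L$ consist of the non-empty finite sequences $x$ such that

- $x(0)<\mu$,
- $x(n+1)<c(x(n))$ whenever $n+1<|x|$, and
- the marked entries of $x$ are strictly decreasing.

Order $L$ lexicographically, using the usual order at even positions and the reverse order at odd positions. A missing entry counts as $-1$.

Write $L_x:=\{y\in L\mid y<x\}$, write $x\wedge y$ for the longest common initial segment, and let $[s]$ be the *cone* of all extensions of $s$ in $L$. Cones are convex. A sequence $s\in L$ is the minimum of $[s]$ if $|s|$ is even and the maximum if $|s|$ is odd. In particular, a marked sequence is the maximum of its cone.

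For $s\in L$ we have $|[s]|=\lambda$. Indeed, Lemma 4.2 with $e_\alpha(i)=\mu+\alpha$ gives some $\nu\in[\mu,\mu^+)$ of any prescribed colour $\theta$, and then $s^\frown\langle\nu,\xi\rangle\in L$ for all $\xi\in[\mu,\theta)$.

Let $\mathcal I_x$ consist of the countable sets $C\subseteq L_x$ with the following property:

> for every infinite descending sequence in $C$, there is a marked $v<x$ such that $[v]$ contains infinitely many of its terms.

By convexity, $[v]$ then contains almost all terms. The family $\mathcal I_x$ is an ideal containing the finite subsets of $L_x$, and it increases with $x$. Write $C\lhd D$ if $C\subseteq D$ and $C\in\mathcal I_x$ for some $x\in D$.

**Lemma 4.4.** *The relation $\lhd$ on subsets of $L$ is well-founded.*

*Proof.* Suppose $D_{n+1}\lhd D_n$ for all $n$, witnessed by $x_n$. Then the $x_n$ descend and $\{x_m\mid m>n\}\in\mathcal I_{x_n}$. Choose a marked $v_n<x_n$ which almost all $x_m$ extend. The $v_n$ form a chain under inclusion. Since $x_n\notin[v_n]$, this chain is infinite. Its union has infinitely many marked entries, which form a descending sequence of ordinals, a contradiction. $\square$

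**Lemma 4.5.** *Let $D_-<D_+$ be countable subsets of $L$. The set of points strictly between them is empty if the lengths $|x\wedge x'|$, for $x\in D_-$ and $x'\in D_+$, are unbounded. Otherwise it has size $\lambda$.*

*Proof.* A point in between extends every $x\wedge x'$, by convexity. This proves the first statement. For the second it suffices to find a cone in between. If $D_+=\varnothing$, use $[\langle\gamma\rangle]$ for a large $\gamma<\mu$. Otherwise let $s$ be a longest $x\wedge x'$, or the empty sequence if $D_-=\varnothing$.

Suppose $|s|$ is even, and let $\eta$ be least such that $[s^\frown\eta]$ meets $D_+$. This cone misses $D_-$ by the choice of $s$. So it lies above $D_-$, and it lies below the members of $D_+$ outside it. Choose $\nu\in[\mu,c(\eta))$ above all entries which directly follow $s^\frown\eta$ in members of $D_+$. Then $[s^\frown\langle\eta,\nu\rangle]$ is as required. For odd $|s|$, exchange the two sides. $\square$

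The next lemma is the combinatorial part of the isomorphism-of-names argument. The device of inserting two new entries comes from the earlier template proofs [Bre02, Bre03]. A *tree* is a subset of $L$ closed under non-empty initial segments.

**Lemma 4.6** (limit lemma)**.** *Let $\aleph_2\le\kappa<\lambda$, and let $B_\alpha=\{x_{\alpha,i}\mid i<\omega\}$ be trees for $\alpha<\kappa$. There are $x_{*,i}\in L$ with the following property. For every finite $F\subseteq\kappa$ there are $\alpha\in\omega_2\setminus F$ and a permutation $\pi$ of $L$ such that, with $D:=B_\alpha\cup\bigcup_{\beta\in F}B_\beta$,*

1. *$\pi(x_{\alpha,i})=x_{*,i}$ for all $i$, and $\pi$ fixes $B_\beta$ pointwise for $\beta\in F$,*
2. *$\pi[L_x]=L_{\pi(x)}$ for $x\in D$, and*
3. *$C\in\mathcal I_x\iff\pi[C]\in\mathcal I_{\pi(x)}$ for $x\in D$ and $C\subseteq D$.*

*Proof.* Let $E_\alpha$ be the set of entries occurring in $B_\alpha$. For $\xi\in E_\alpha$, define its *collapse* by

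$$\bar\xi:=\begin{cases}\operatorname{otp}(E_\alpha\cap\xi)&\text{if }\xi<\mu,\\ \mu+\operatorname{otp}(E_\alpha\cap\xi)&\text{otherwise.}\end{cases}$$

By CH, we may thin out $\omega_2$ so that the collapsed sequences $\bar x_{\alpha,i}$ do not depend on $\alpha$. This matches up the sets $E_\alpha$ in an order-preserving way. Apply Lemma 4.2 to matching enumerations of them, with some $\theta>\kappa$, and renumber the resulting indices as $\alpha\le\omega_1$.

Say that $\xi\in E_\alpha$ *moves* if its coordinate increases. Its *limit* is then the supremum of the first $\omega_1$ values of that coordinate. Every limit has colour $\theta$. Choose $\nu\in[\mu,\theta)$ above $\theta\cap\bigcup_{\beta<\kappa}E_\beta$.

For $\alpha<\omega_1$ and $x\in B_\alpha$, put $\varphi(x):=x$ if no entry of $x$ moves. Otherwise write $x=s^\frown t$, where $t(0)$ is the first moving entry and has limit $\delta$, and put

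$$\varphi(x):=s^\frown\langle\delta,\nu\rangle^\frown\bar t.$$

Then $x_{*,i}:=\varphi(x_{\alpha,i})$ does not depend on $\alpha$.

We check that $x_{*,i}\in L$. The entry $\delta$ is permitted after $s$, because $x_{\alpha,i}(|s|)<\delta\le x_{\omega_1,i}(|s|)$ and these three ordinals lie on the same side of $\mu$. The entry $\nu<c(\delta)$ is unmarked. Collapsed entries are below $\mu^+$, hence below every colour. Finally, collapsing preserves order and marking, and it does not increase marked entries.

Given $F$, choose $\alpha\in\omega_1\setminus F$ so large that, whenever $\xi\in E_\alpha$ moves with limit $\delta$, the interval $[\xi,\delta)$ misses $\bigcup_{\beta\in F}E_\beta$. The members of these $B_\beta$ then contain no moving element of $E_\alpha$, so we can extend $\varphi$ to $D$ by the identity.

**Order.** We claim that $\varphi$ preserves the order and changes $|x\wedge y|$ by at most $2$. Let $x\ne y$ be in $D$, and put $s:=x\wedge y$. If $s$ has a moving entry, both sequences receive the same insertion and the claim is clear.

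Otherwise let $\xi<\eta$ be the entries following $s$ in $x$ and $y$, respectively, allowing $\xi=-1$. At this position, $\varphi$ replaces moving entries by their limits. By the choice of $\alpha$, the strict inequality survives unless $\xi$ moves, with limit $\delta$, and one of the following holds.

- The entry $\eta$ also moves with limit $\delta$. Then both images extend $s^\frown\langle\delta,\nu\rangle$, and they continue with $\bar\xi<\bar\eta$ at a position of the original parity.
- The entry $\eta=\delta$ does not move. Then both images extend $s^\frown\delta$, and $\varphi(x)$ continues with $\nu$. The next entry of $\varphi(y)$ is missing, or an entry of $y$ below $c(\delta)=\theta$, or a limit bounded by a member of $\theta\cap E_{\omega_1}$. In each case it is below $\nu$. Thus both the inequality and the parity are reversed.

In either case the order of $x$ and $y$ is preserved, proving the claim.

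By Lemma 4.5, corresponding cuts of $D$ and $\varphi[D]$ are filled by equally many points of $L$. Choosing a bijection for each cut extends $\varphi$ to a permutation $\pi$ satisfying (1) and (2).

**Ideals.** Let $x>y_0>y_1>\cdots$ be in $D$. If infinitely many $y_k$ extend a marked $v<x$, then $v\in D$, and their images extend the marked sequence $\varphi(v)<\varphi(x)$.

Conversely, suppose infinitely many $\varphi(y_k)$ extend a marked $w<\varphi(x)$. A marked initial segment of $\varphi(y)$ is either $\varphi(v)$ for a marked $v\subseteq y$, or the inserted node $s^\frown\delta$. If the first alternative holds for $w$ and infinitely many $y_k$, then these $y_k$ extend the marked sequence $v=\varphi^{-1}(w)<x$.

Otherwise $w=s^\frown\delta$, and infinitely many $y_k$ continue $s$ with an entry moving to $\delta$. Since $|s|$ is even, these entries are non-increasing, so they stabilise at some $\xi<\delta<\mu$. Then $v:=s^\frown\xi$ is marked and $\varphi(v)\le w<\varphi(x)$, whence $v<x$. This proves (3). $\square$

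Let $H$ be $\mathbb Q_L$-generic over $V$, and put $V_x:=V[H_{L_x}]$. In $V[H]$ we now add a slalom at each $x\in L$. All sets of coordinates, and the ideals $\mathcal I_x$, are taken from $V$.

We represent a *nice name* for a member of $\omega^\omega$ as a set of triples $(r,n,k)$, meaning that $r$ forces the value at $n$ to be $k$. For each $n$ these $r$ form a maximal antichain, each with a unique $k$.

**Definition 4.7.** Define $\mathbb P_D$ for $D\subseteq L$ by $\lhd$-recursion. A condition is a finite function $p$ with $\operatorname{dom}(p)\subseteq D$ and values $p(x)=(\sigma^p_x,\Phi^p_x)$, where

- $\sigma^p_x$ is a finite initial segment of a slalom, and
- $\Phi^p_x$ is a set of at most $|\sigma^p_x|$ names, each of which lies in $V_x$ and is a nice $\mathbb P_C$-name for some $C\in\mathcal I_x$ with $C\subseteq D$.

Put $q\le p$ if $\operatorname{dom}(q)\supseteq\operatorname{dom}(p)$ and, for all $x\in\operatorname{dom}(p)$,

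- $\sigma^q_x\supseteq\sigma^p_x$ and $\Phi^q_x\supseteq\Phi^p_x$, and
- for $\dot f\in\Phi^p_x$ and $|\sigma^p_x|\le n<|\sigma^q_x|$, there is $(r,n,k)\in\dot f$ with $q\le r$ and $k\in\sigma^q_x(n)$.

The order is defined by recursion on the set-theoretic rank of $p$, and it does not depend on $D$. Write $q{\restriction}x$ for $q{\restriction}L_x$. Induction on rank shows that $\le$ is a preorder and that the clauses at $x$ depend on $q$ only through $q(x)$ and $q{\restriction}x$. In particular, if $r\le q{\restriction}x$ has domain in $L_x$, then replacing $q{\restriction}x$ by $r$ extends $q$. Note also that $\mathbb P_C\in V_x$ for $C\subseteq L_x$, since its definition can be carried out there.

Say that $C\in\mathcal I_x$ *carries $p$ at $x$* if $p{\restriction}(L_x\cup\{x\})\in\mathbb P_{C\cup\{x\}}$. Since the ideals increase and contain the finite sets, every $p\in\mathbb P_D$ is carried at any given $x\in L$ by a subset of $D$.

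The next statement is the usual completeness lemma for templates [She04, Bre03]. Part (b) is the property which Brendle calls correctness.

**Lemma 4.8** (complete embeddability)**.** *Let $A,B\subseteq E\subseteq L$.*

(a) $\mathbb P_A\lessdot\mathbb P_E$.

(b) *If $p\in\mathbb P_B$, every reduction of $p$ to $\mathbb P_{A\cap B}$ is a reduction of $p$ to $\mathbb P_A$.*

*Proof.* We use $\lhd$-induction on $E$. By the induction hypothesis, if $C\subseteq E$ carries $q\in\mathbb P_E$ at $x\in\operatorname{dom}(q)$, then the members of $\Phi^q_x$ are $\mathbb P_C$-names. So we can lengthen $\sigma^q_x$ arbitrarily without changing $\Phi^q_x$, after extending $q{\restriction}x$ in $\mathbb P_C$ to meet the relevant antichains.

**Step 1.** *If $q_0,q_1\in\mathbb P_A$ have a common extension $p\in\mathbb P_E$, they have one in $\mathbb P_A$.*

We may assume they are not both empty. Let $x$ be the largest coordinate of $q_0$ or $q_1$. Choose $C\subseteq E$ carrying $p$ at $x$ such that $C\cap A$ carries $q_0$ and $q_1$ at $x$. The condition $p{\restriction}x$ extends $q_0{\restriction}x$, $q_1{\restriction}x$ and the finitely many conditions witnessing $p\le q_0,q_1$ at $x$. All these lie in $\mathbb P_{C\cap A}\lessdot\mathbb P_C$, so they have a common extension in $\mathbb P_{C\cap A}$. Append the value $(\sigma^p_x,\Phi^{q_0}_x\cup\Phi^{q_1}_x)$ at $x$, reading undefined sets as empty.

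**Step 2.** *Every $p\in\mathbb P_B$ has a reduction $p'$ to $\mathbb P_A$ which lies in $\mathbb P_{A\cap B}$.*

We may assume $p\ne\varnothing$. Let $x:=\max\operatorname{dom}(p)$, let $C\subseteq B$ carry $p$ at $x$, and let $r'$ be a reduction of $p{\restriction}x$ to $\mathbb P_{C\cap A}$. For any $q\in\mathbb P_A$, we can choose $C'\in\mathcal I_x$ with $C\subseteq C'\subseteq E$ such that $C'\cap A$ carries $q$ at $x$. The induction hypothesis (b) for $C'$ then gives:

> $(*_3)$ If $q{\restriction}x$ extends a reduction of $r\in\mathbb P_C$ to $\mathbb P_{C\cap A}$, then $q{\restriction}x$ and $r$ have a common extension in $\mathbb P_{C'}$.

If $x\notin A$, put $p':=r'$. Given $q\le p'$ in $\mathbb P_A$, take a common extension of $q{\restriction}x$ and $p{\restriction}x$ by $(*_3)$. Append $p(x)$ and the part of $q$ above $x$.

Now suppose $x\in A$, and work in $V_x$. Choose $\mathbb P_{C\cap A}$-names $\dot r_n$ such that $r'$ forces the following: the $\dot r_n$ form a descending sequence below $p{\restriction}x$ in the quotient of $\mathbb P_C$, and $\dot r_n$ lies below a member of each of the first $n$ antichains of every $\dot f\in\Phi^p_x$. This sequence assigns a function to each $\dot f$. Let $\dot f'\in V_x$ be a nice $\mathbb P_{C\cap A}$-name for that function. Obtain $p'$ from $r'$ by appending $(\sigma^p_x,\{\dot f'\mid\dot f\in\Phi^p_x\})$ at $x$.

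Let $q\le p'$ in $\mathbb P_A$. Extend $q$ so that $n:=|\sigma^q_x|\ge|\Phi^q_x|+|\Phi^p_x|$. By the induction hypothesis (a), we can further extend $q{\restriction}x$ in $\mathbb P_{C'\cap A}$ below some $r''\le r'$ in $\mathbb P_{C\cap A}$ which decides $\dot r_n$, say as $r$. Then $r''$ is a reduction of $r$, so $(*_3)$ gives a common extension of $q{\restriction}x$ and $r$.

The values which $r$ assigns to $\dot f$ below $n$ are those which $r''$ forces for $\dot f'$. From position $|\sigma^p_x|$ on, they are captured by $\sigma^q_x$, since $q\le p'$. Hence appending $(\sigma^q_x,\Phi^q_x\cup\Phi^p_x)$ at $x$, and the part of $q$ above $x$, yields a common extension of $p$ and $q$.

**Step 3.** Steps 1 and 2 with $B=E$ give (a). For (b), let $p_0$ be a reduction of $p$ to $\mathbb P_{A\cap B}$, and let $q\le p_0$ in $\mathbb P_A$. Take a reduction $q_0\le p_0$ of $q$ to $\mathbb P_{A\cap B}$, and then some $p_1\le q_0,p$ in $\mathbb P_B$. The condition $p_1'$ from Step 2 is compatible with $q_0$ in $\mathbb P_{A\cap B}$, hence with $q$ in $\mathbb P_A$. Therefore $q$ is compatible with $p_1$, and so with $p$. $\square$

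**Corollary 4.9.** *$\mathbb P_L$ is ccc.*

*Proof.* The conditions satisfying $2|\Phi^p_x|\le|\sigma^p_x|$ at every coordinate are dense in each $\mathbb P_D$, by $\lhd$-induction: lengthen the top $\sigma^p_x$, then apply the induction hypothesis to the part below $x$. Two such conditions with the same $\sigma_x$ at all common coordinates are compatible, by taking unions of the sets $\Phi_x$. Apply the $\Delta$-system lemma. $\square$

*Proof of Theorem 4.1.* Let $G$ be $\mathbb P_L$-generic over $V[H]$. By the ccc, conditions and nice names are hereditarily countable if the members of $L$ are regarded as atoms. So every $\mathbb Q_L*\dot{\mathbb P}_L$-name for a real has a *description*, consisting of

- an injectively enumerated tree $B=\{x_i\mid i<\omega\}$ in $V$, and
- a nice $\mathbb Q_B$-name for a real which codes a nice $\mathbb P_B$-name for the given real, with $i$ standing for $x_i$.

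To obtain one, first cover the coordinates of the $\mathbb P_L$-name by a countable set in $V$, and number these by even integers. Then use the odd integers to add the support of the name for the code and to close under initial segments. There are at most $\lambda^{\aleph_0}$ descriptions, so $\mathfrak c\le\lambda^{\aleph_0}$.

Suppose the real $b$ has a description on $B$. Let $x=\langle\gamma\rangle$, where $\gamma<\mu$ exceeds all first entries in $B$. Along a descending sequence the first entry stabilises, so $B\in\mathcal I_x$. Moreover, the $\mathbb P_B$-name for $b$ lies in $V_x$. We use this observation twice.

**$\operatorname{add}(\mathcal N)=\operatorname{cof}(\mathcal N)=\mu$:** If $b\in\omega^\omega$, it is dense to put its name into $\Phi_x$. So every function is localised by the generic slalom at $\langle\gamma\rangle$ for all sufficiently large $\gamma<\mu$. Bartoszyński's theorem gives the equalities. By Theorem 3.2, we also get $\mathfrak r_{1/2}=\mathfrak r_*=\mu\le\mathfrak i_{1/2},\mathfrak i_*$.

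**$\mathfrak i_{1/2}\le\lambda$:** The real $b$ belongs to $W:=V_x[G\cap\mathbb P_B]$. Since $\mathbb P_B\in V_x$ and $G\cap\mathbb P_B$ is generic over $V[H]$, the product lemma shows that $H$ is $\mathbb Q_L/H_{L_x}$-generic over $W$. By Lemma 3.7, $b$ cannot be added to $(a_y)_{y\in L}$. So this family of size $\lambda$ is maximal. Its existence also gives $\mathfrak c\ge\lambda$, and hence $\mathfrak c=\lambda^{\aleph_0}$.

**$\mathfrak i_{1/2},\mathfrak i_*\ge\lambda$:** Fix either notion of independence. Let $\mu\le\kappa<\lambda$, and let $(\dot A_\alpha)_{\alpha<\kappa}$ name an independent family. By mixing with names for $\kappa$ of the $a_y$, we may assume that every condition forces this.

Choose descriptions on trees $B_\alpha=\{x_{\alpha,i}\mid i<\omega\}$. By CH, after renumbering, the descriptions for $\alpha<\omega_2$ become identical when $x_{\alpha,i}$ is replaced by $i$. Take the $x_{*,i}$ from Lemma 4.6 and substitute them into this common pattern.

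Given a finite $F\subseteq\kappa$, take $\alpha$, $D$ and $\pi$ from that lemma. The permutation $\pi$ induces an automorphism of $\mathbb Q_L$. By (2), for $x\in D$, the model $V_{\pi(x)}$ computed from $\pi[H]$ equals the model $V_x$ computed from $H$. The definition of $\mathbb P_D$ uses only these models, the order on $D$ and the ideals restricted to $D$. So by (2) and (3), $\pi$ induces an isomorphism

$$\mathbb Q_L*\dot{\mathbb P}_D\cong\mathbb Q_L*\dot{\mathbb P}_{\pi[D]}.$$

By (1), it fixes the descriptions of $\dot A_\beta$ for $\beta\in F$, and it carries the description of $\dot A_\alpha$ to the substituted pattern. The latter therefore describes a name $\dot A_*$, which does not depend on $F$.

Both forcings are complete suborders of $\mathbb Q_L*\dot{\mathbb P}_L$, and independence of finitely many reals is absolute. Since $\dot A_\alpha$ and the $\dot A_\beta$ for $\beta\in F$ are forced to be distinct and independent, the same holds with $\dot A_*$ in place of $\dot A_\alpha$. As $F$ was arbitrary, the given family is not maximal. $\square$

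## 5. Open Questions

Theorem 4.1 bounds $\mathfrak i_*$ from below, but Lemma 3.7 concerns only $1/2$-independence.

**Question A.** *Can $\mathfrak i_*$ have countable cofinality?*

Templates are no longer needed for the two diagrams, but we do not know how to avoid them in section 4.

**Question B.** *Can $\mathfrak i_{1/2}=\aleph_\omega$ be forced without iterating along an ill-founded order?*
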